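# The exact existence range for electrostatic Klein–Gordon–Maxwell standing waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the electrostatic Klein–Gordon–Maxwell system in $\mathbb R^3$ with nonlinearity $|u|^{p-2}u$, $p>2$, has a bounded finite-energy standing wave if and only if $p<6$ and the frequency does not exceed the mass. In that case it has infinitely many. This holds for every value of the coupling constant. Below the mass we prove existence and multiplicity under the Berestycki–Lions conditions alone. When the frequency equals the mass, $18/7<p\le3$ and the coupling is small, every radial solution changes sign.

## 1. Introduction

Let $m,e,\omega>0$, let $f$ be continuous and odd, and put
$$F(s)=\int_0^sf,\qquad W(s)=\tfrac12m^2s^2-F(s).$$
A standing wave of frequency $\omega$ in equilibrium with its own electrostatic field is described by
$$-\Delta u+(m^2-v^2)u=f(u),\qquad -\Delta\phi=e\,v\,u^2,\qquad v:=\omega-e\phi\qquad\text{in }\mathbb R^3. \tag{KGM}$$
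A *solution* is a weak solution $(u,\phi)\in(H^1\cap L^\infty)\times D^{1,2}$ with $u\not\equiv0$. It has finite energy and charge, and $\phi\not\equiv0$. It is *positive* if $u>0$. Its action is
$$S(u,\phi)=\int\Big(\tfrac12|\nabla u|^2-\tfrac12|\nabla\phi|^2-\tfrac12v^2u^2+W(u)\Big).$$
If $|f(s)|\le C(|s|+|s|^5)$, boundedness of $u$ is automatic by the Brezis–Kato argument.

### Previous results

For $f(u)=|u|^{p-2}u$, the best results known to us for arbitrary $e$ are the following.

- There are infinitely many solutions if $4<p<6$ and $\omega<m$ (Benci–Fortunato [3]), and if $2<p\le4$ and $\omega<m\sqrt{(p-2)/2}$ (D'Aprile–Mugnai [7]). This is still the range quoted for multiplicity in the recent paper [6].
- There is a solution if $3\le p<4$ and $\omega<m$, and if $2<p<3$ and $\omega<m\sqrt{(p-2)(4-p)}$ (Azzollini–Pisani–Pomponio [2]).
- The limit case $\omega=m$ was introduced in [2], for nonlinearities that exclude powers and without proving that the energy is finite. Azzollini [1] obtained one positive finite-energy solution for $3<p<6$.
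- There is no solution if $p\ge6$ and $\omega\le m$ (D'Aprile–Mugnai [8]).

Further solutions are known near the nonrelativistic limit [13]. General nonlinearities are treated, for example, in [4, 14, 15]. To our knowledge, such results require a small parameter or additional structure, such as an Ambrosetti–Rabinowitz condition. Nonexistence for $\omega>m$ is expected from formal asymptotics and numerics [10].

### New results

**Theorem 1.** *Let $f(u)=|u|^{p-2}u$ with $p>2$, and let $m,e,\omega>0$. Then (KGM) has a solution if and only if*
$$p<6\qquad\text{and}\qquad\omega\le m.$$
*In that case it has a sequence of radial solutions with $S\to+\infty$. If moreover $\omega<m$, it has a positive radial solution.*

By contrast, the nonrelativistic limit of (KGM), the Schrödinger–Poisson system, has no solution for $2<p\le3$ and large coupling [17].

Theorem 1 follows from results for general $f$. The Berestycki–Lions conditions [5] are:

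- **(f1)** $f(s)=o(s)$ as $s\to0$;
- **(f2)** $\limsup_{s\to+\infty}f(s)/s^5\le0$;
- **(f3)** $W(\xi)<0$ for some $\xi>0$.

**Theorem 2 (below the mass).** *Assume (f1), (f2) and $0<\omega<m$.*

*(a) If (f3) holds, then for every $e>0$ there are a positive radial solution and a sequence of radial solutions with $S\to+\infty$. If also $f(s)=o(s^5)$ at infinity, each set of radial solutions with $S\le c$ is compact in $H^1\times D^{1,2}$. In particular, $S$ then attains its minimum over radial solutions.*

*(b) If (f3) fails, there is no solution for large $e$.*

For $\omega\ge m$ we use two more conditions.

- **(f4)** $f(s)=O(|s|^{1+\nu})$ as $s\to0$, for some $\nu>0$;
- **(f5)** $sf(s)\le qF(s)+Cs^2$ for all $s$, for some $q\in(0,6)$ and $C>0$.

Both hold for every finite linear combination of powers that satisfies (f1)–(f3).

**Theorem 3 (at the mass).** *Assume (f1)–(f4) and $\omega=m$.*

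*(a) If (f5) holds, then for every $e>0$ there is a sequence of radial solutions with $S\to+\infty$.*

*(b) For all large $e$ there is a positive radial solution.*

**Theorem 4 (above the mass).** *If (f4) holds and $\omega>m$, there is no solution, radial or not.*

The last theorem shows that Theorem 3(b) can fail for small $e$. It also shows that the positive radial solutions of [1] need not exist at $p=3$.

**Theorem 5 (loss of positivity).** *Let $f(u)=|u|^{p-2}u$ with $18/7<p\le3$, and let $\omega=m$. There is $e_*(p,m)>0$ such that for $e<e_*$ every radial solution changes sign.*

### The two main ideas

The frequency restrictions in [2, 7] arise from taking linear combinations of integral identities. We use a geometric estimate instead. Let $R$ be the last radius at which a radial solution has a fixed small amplitude. Its descent to zero costs at least a multiple of the *area* $R^2$. Its electrostatic energy is at most a multiple of the *capacity* $R$, plus a constant. Together with the Pohozaev identity, this bounds the solution in terms of its action.

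For $\omega=m$ we modify the coupling between $u$ and $v$ so as to force decay. We then show that a large solution expels $v$ from its interior, and that this screening makes the modification inactive. The general strategy of modifying an equation and then removing the modification is familiar from [9].

## 2. A modified system

In Sections 2–5 we assume (f1), (f3), $\omega\le m$, and $f(s)=o(s^5)$ at infinity. In Section 5 we also assume $F(s)\ge-Cs^2$.

For the existence statements, the two growth assumptions are no loss of generality, as in [5]. If $f>0$ on $(\xi,\infty)$, they follow from (f1) and (f2). Otherwise choose $s_0>\xi$ with $f(s_0)\le0$, and replace $f$ by the constant $f(s_0)$ on $[s_0,\infty)$, keeping it odd. All hypotheses are preserved. Since $0\le v\le\omega\le m$, testing (KGM) with $(\pm u-s_0)_+$ gives $|u|\le s_0$. So solutions for the new $f$ solve the original problem.

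We treat two cases together.

- **Case A.** The frequency $\omega<m$ is fixed. Put $\kappa=\frac12$ and $\mu\equiv0$.
- **Case B.** Condition (f4) holds and $\omega$ ranges over $(0,m]$. Fix $\kappa\in(0,\frac12]$ with $2\kappa<\nu$, and put
$$\mu(s)=\frac m2\,\frac{|s|^\kappa}{1+|s|^\kappa}.$$

Unless stated otherwise, the constants $c,C>0$ in Sections 2–5 depend only on $f$ and $m$, and in Case A on $\omega$. They do not depend on $e$.

Set $\lambda=m-\mu\in[m/2,m]$, and replace the coupling $\frac12u^2v^2$ by $G(u,v)$, where
$$G(s,t)=\tfrac12s^2\big[t^2-(t-\lambda(s))_+^2\big].$$
This function is $C^1$, even in $s$ and convex in $t$, and $0\le G\le\frac12s^2t^2$. Its derivatives are
$$G_t=s^2\min\{t,\lambda(s)\},\qquad G_s=s\,b(s,t),$$
where
$$b(s,t)=t^2-(t-\lambda(s))_+^2-s\mu'(s)\,(t-\lambda(s))_+.$$
The function $s\mu'(s)$ extends continuously to $s=0$ and lies in $[0,\mu(s)]$. Thus $b$ is continuous, and
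$$0\le b(s,t)\le\min\{t^2,\ m^2-\mu(s)^2\}\qquad(0\le t\le m).\tag{1}$$
The upper bound holds because $t^2-(t-\lambda)_+^2$ increases for $t\ge0$. For the lower bound, note that $b\ge\lambda^2-\mu^2\ge0$ when $\lambda<t\le m$.

By (1), together with (f1) in Case A and (f4) in Case B, there are $\delta\in(0,1)$ and $a>0$ such that
$$4a^2|s|^{2\kappa}\le m^2-b(s,t)-\frac{f(s)}s\le2m^2\qquad(|s|\le\delta,\ 0\le t\le\omega).\tag{2}$$
Here and below $f(s)/s$ is taken to be $0$ at $s=0$.

For $\tau\in[1,2]$ consider
$$-\tau\Delta u+(m^2-b(u,v))u=f(u),\qquad-\Delta\phi=e\,u^2\min\{v,\lambda(u)\},\qquad v=\omega-e\phi.\tag{3}$$
A solution of (3) with $\tau=1$ solves (KGM) provided
$$v\le\lambda(u)\quad\text{everywhere}.\tag{4}$$

For $u\in H^1$ define
$$K(u)=\min_{\psi\in D^{1,2}}\int\Big(\tfrac12|\nabla\psi|^2+G(u,\omega-e\psi)\Big).$$

**Lemma 6.** *The minimizer $\phi_u$ is the unique solution in $D^{1,2}$ of the second equation of (3), and $v_u=\omega-e\phi_u$ satisfies $0\le v_u\le\omega$. If $u_n\rightharpoonup u$ in $H^1$, then $v_{u_n}\to v_u$ locally in measure. Moreover $K\in C^1(H^1)$, with*
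$$K'(u)h=\int b(u,v_u)\,uh.$$

*Proof.* The functional being minimized is differentiable, strictly convex and coercive. Hence it has exactly one critical point, its minimizer. Truncating $\psi$ to $[0,\omega/e]$ increases neither term, so $0\le v_u\le\omega$. Taking $\psi=0$ gives
$$\|\nabla\phi_u\|_2^2\le2K(u)\le2\int G(u,\omega)\le\omega^2\|u\|_2^2.\tag{5}$$
If $u_n\rightharpoonup u$, a subsequence of $(u_n,\phi_{u_n})$ therefore converges weakly, almost everywhere and in $L^2_{\rm loc}$. The limit solves the second equation of (3), so it is $(u,\phi_u)$. This proves the continuity statement.

By minimality, $K(u+h)-K(u)$ lies between the two values of
$$\int\big(G(u+h,v)-G(u,v)\big)=\int_0^1\!\!\int b(u+\theta h,v)(u+\theta h)h\,dx\,d\theta$$
obtained for $v=v_{u+h}$ and $v=v_u$. Since $b$ is bounded and continuous, dominated convergence shows that both equal $\int b(u,v_u)uh+o(\|h\|_{H^1})$. Continuity of $K'$ follows in the same way. ∎

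In particular, (4) is automatic in Case A.

If $u$ is radial, so is $\phi_u$. Hence radial solutions of (3) correspond to nonzero critical points of the even $C^1$ functional
$$I_\tau(u)=\frac\tau2\int|\nabla u|^2+\int W(u)-K(u)$$
on the radial subspace $H^1_r$. By elliptic regularity, $u$ and $\phi$ are $C^1$, and they are $C^2$ functions of $r=|x|>0$. Also $u\to0$ at infinity. If $\tau=1$ and (4) holds, then $I_1(u)=S(u,\phi)$.

Throughout the paper we write
$$A=\int|\nabla u|^2,\qquad B=\int|\nabla\phi|^2.$$
For a radial solution of (3), let $H=\frac12(\tau u'^2-\phi'^2)-W(u)+G(u,v)$. The equations give $H'=-\frac2r(\tau u'^2-\phi'^2)$. Since $r^2H$ is integrable, $r^3H\to0$ along a sequence $r\to\infty$. Integrating $(r^3H)'$ gives the Pohozaev identity
$$\tau A-B+6\int\big(W(u)-G(u,v)\big)=0,\qquad\text{equivalently}\qquad\tau A-B=3I_\tau(u).\tag{6}$$

## 3. Area against capacity

Let $(u,\phi)$ be a radial solution of (3). Testing the first equation with $u$ and using (1) and (2) gives
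$$A\le\int_{\{|u|>\delta\}}f(u)u.$$
In particular $\max|u|>\delta$, so we may define the *radius* of the solution by
$$R=\max\{r:|u(r)|\ge\delta\}>0.$$
We have $f(s)s\le Cs^6$ for $|s|\ge\delta$, and $f(s)s\le\varepsilon s^6+C_\varepsilon$ for all $s$. Sobolev's inequality therefore gives
$$A\ge c,\qquad A\le\varepsilon A^3+C_\varepsilon R^3\quad\text{for every }\varepsilon>0.\tag{7}$$

**Lemma 7.** *On $[R,\infty)$ the function $|u|$ is positive, decreasing and convex, and*
$$\delta\,\frac Rr\exp\big(-2m(r-R)\big)\le|u(r)|\le\big(1+\beta(r-R)\big)^{-1/\kappa},\qquad\beta:=\kappa a.\tag{8}$$
*Moreover,*
$$A\ge cR^2,\qquad B\le\frac{4\pi m^2}{e^2}R+C.\tag{9}$$

*Proof.* We may assume $u(R)=\delta$. By (2), for $r\ge R$ we have $\Delta u=Qu$ with
$$2a^2|u|^{2\kappa}\le Q\le2m^2.$$
The left side of (8) is a subsolution of this linear equation. The maximum principle gives the lower bound, and in particular $u>0$ on $[R,\infty)$.

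It follows that $r^2u'$ is nondecreasing there. Since $u\to0$, we must have $u'\le0$. Hence $u''\ge2a^2u^{1+2\kappa}$, and
$$\big(u'^2-a^2u^{2+2\kappa}\big)'=2u'\big(u''-(1+\kappa)a^2u^{1+2\kappa}\big)\le0.$$
The differentiated expression has nonnegative lower limit at infinity, so it is nonnegative. Thus
$$-u'\ge a\,u^{1+\kappa}\qquad(r\ge R).$$
Integration gives $u^{-\kappa}\ge\delta^{-\kappa}+\beta(r-R)$, which proves (8). The same differential inequality gives the area bound
$$A\ge4\pi R^2\int_R^\infty a\,u^{1+\kappa}(-u')\,dr=\frac{4\pi a\,\delta^{2+\kappa}}{2+\kappa}R^2.$$

In the definition of $K$, now take the capacitary potential $\psi=\frac\omega e\min\{1,R/r\}$. Then $\omega-e\psi=\omega(1-R/r)_+$ vanishes for $r\le R$, so the values of $u$ there play no role. We get
$$B\le2K(u)\le\frac{4\pi\omega^2}{e^2}R+4\pi\omega^2\int_R^\infty(r-R)^2u^2\,dr.$$
The last integral is at most $C$, by (8) and $\kappa\le\frac12$. ∎

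**Proposition 8.** *Every radial solution of (3) satisfies*
$$R^2+A+B\le C\big(1+e^{-4}+\max\{I_\tau(u),0\}\big).\tag{10}$$
*Fix $e$, and let $(u_n,\phi_n)$ be radial solutions of (3) with parameters $\tau_n\to\tau$ and, in Case B, $\omega_n\to\omega\in(0,m]$. Suppose that $I_{\tau_n}(u_n)$ is bounded above. Then a subsequence converges in $H^1\times D^{1,2}$ to a solution with the limiting parameters, and the values of the functionals converge.*

*Proof.* By (6) and (9),
$$A\le3I_\tau(u)+Ce^{-2}\sqrt A+C.$$
Together with (9), this gives (10).

For the sequence, the radii and Dirichlet integrals are bounded. By (8), $|u_n|$ is at most a fixed multiple of $r^{-2}$ outside a fixed ball. Passing to a subsequence, we get $u_n\rightharpoonup u$ in $H^1$ and $u_n\to u$ in $L^s$ for $2\le s<6$. We may also assume that $u_n$ and $\phi_n$ converge almost everywhere.

Test the first equation of (3) with $u_n-u$, and use $|f(s)|\le C_\varepsilon|s|+\varepsilon|s|^5$. This gives $\int\nabla u_n\cdot\nabla(u_n-u)\to0$, so $u_n\to u$ in $H^1$. The right sides of the second equation converge in $L^{6/5}$, so $\phi_n$ converges in $D^{1,2}$. The limit solves (3), and $u\not\equiv0$ by (7). The values of the functionals converge by (6). ∎

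## 4. Solutions of the modified system

**Proposition 9.** *There are numbers $0<\underline c_k\le\overline c_k$ with $\underline c_k\to\infty$, independent of $e$ and in Case B of $\omega$, with the following property. For every $e>0$ and $k\ge1$, system (3) with $\tau=1$ has a radial solution $(u_k,\phi_k)$ such that*
$$\underline c_k\le I_1(u_k)\le\overline c_k,$$
*and $u_1>0$. In Case B this includes $\omega=m$.*

*Proof.* We use symmetric minimax classes as in [11], and the monotonicity trick of Struwe and Jeanjean [12].

**Step 1: a uniform lower bound.** By (2), $W(s)-G(s,\omega)\ge0$ for $|s|\le\delta$. For all $s$, this expression is at least $-F(s)$. Choose a continuous $P\ge0$ that vanishes for $|s|\le\delta/2$ and equals $|F|$ for $|s|\ge\delta$. By (5),
$$I_\tau(u)\ge\tfrac12\|\nabla u\|_2^2-\Psi(u),\qquad\Psi(u):=\int P(u)\le C\|\nabla u\|_2^6.$$

If $u_n\rightharpoonup0$ in the radial space $D^{1,2}_r$, then $\Psi(u_n)\to0$. Indeed, the bound $|u_n(r)|\le Cr^{-1/2}\|\nabla u_n\|_2$ confines the integrands to a fixed ball, and $P(s)\le\varepsilon s^6+C_\varepsilon s^2$.

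Fix an orthonormal basis of $D^{1,2}_r$, and let $Z_k$ be the orthogonal complement of its first $k-1$ vectors. For each fixed $d$, it follows that
$$\sup\{\Psi(u):u\in Z_k,\ \|\nabla u\|_2\le d\}\to0\qquad(k\to\infty).$$
Hence there are $d_k>0$ with $d_k\to\infty$ such that
$$I_\tau(u)\ge\underline c_k:=d_k^2/4\qquad\text{if }u\in Z_k\cap H^1\text{ and }\|\nabla u\|_2=d_k.\tag{11}$$
For the first finitely many $k$, we take $d_k$ small and use $\Psi\le C\|\nabla u\|_2^6$.

**Step 2: minimax levels.** By [5, Part II, Theorem 10], condition (f3) provides an odd continuous map $\gamma_k:S^{k-1}\to H^1_r$ with $\int W(\gamma_k(z))\le-1$ for all $z$. We may take $\gamma_1(1)\ge0$. After a large dilation in $x$, every $u$ in the image of $\gamma_k$ satisfies
$$\|\nabla u\|_2>d_k,\qquad\overline I(u):=\|\nabla u\|_2^2+\int W(u)<0.$$
Note that $I_\tau\le\overline I$ everywhere.

Let $\Gamma_k$ be the set of odd continuous maps from the closed unit ball $\mathbb D^k\subset\mathbb R^k$ to $H^1_r$ that extend $\gamma_k$. Put
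$$c_k(\tau)=\inf_{\gamma\in\Gamma_k}\max I_\tau\circ\gamma,\qquad\overline c_k=\inf_{\gamma\in\Gamma_k}\max\overline I\circ\gamma.$$
For $\gamma\in\Gamma_k$, the set $\{z:\|\nabla\gamma(z)\|_2<d_k\}$ is a bounded symmetric open neighbourhood of $0$ in $\mathbb R^k$. By the Borsuk–Ulam theorem, $\gamma$ maps some point of its boundary into $Z_k$. By (11),
$$\underline c_k\le c_k(\tau)\le\overline c_k.$$

**Step 3: bounded Palais–Smale sequences.** In this step and the next, $\omega<m$ is fixed. The function $c_k$ is nondecreasing, hence differentiable almost everywhere. Let $\tau\in(1,2)$ be a point of differentiability, and put $\ell=c_k(\tau)$ and $M=c_k'(\tau)+2$.

For small $h>0$, choose $\gamma\in\Gamma_k$ with $\max I_{\tau+h}\circ\gamma\le\ell+Mh$. If $k=1$, replace $\gamma(z)$ by $\operatorname{sgn}(z)|\gamma(z)|$, which does not change the values of the functionals. Set
$$\Sigma_h=\{u\in\gamma(\mathbb D^k):I_\tau(u)\ge\ell-Mh\}.$$
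On $\Sigma_h$ we have $\frac h2\|\nabla u\|_2^2=I_{\tau+h}(u)-I_\tau(u)\le2Mh$. By (5) and (f1),
$$I_\tau(u)\ge\tfrac14(m^2-\omega^2)\|u\|_2^2-C_\omega\|\nabla u\|_2^6.$$
So the sets $\Sigma_h$ are uniformly bounded in $H^1$.

We claim that there is $u_h$ with
$$|I_\tau(u_h)-\ell|\le2Mh,\qquad\operatorname{dist}(u_h,\Sigma_h)\le2\sqrt h,\qquad\|I_\tau'(u_h)\|\le8M\sqrt h.$$
Otherwise, the quantitative deformation lemma [19, Lemmas 2.3 and 3.1] gives an odd continuous map $\eta$ that does not increase $I_\tau$, fixes $\{I_\tau<\ell-2Mh\}$ pointwise, and sends $\Sigma_h$ into $\{I_\tau\le\ell-Mh\}$. Then $\eta\circ\gamma\in\Gamma_k$ has maximum below $\ell$, a contradiction.

Letting $h\to0$ gives a bounded Palais–Smale sequence $(u_n)$ at level $\ell$. If $k=1$, its distance from the functions of constant sign tends to zero.

**Step 4: convergence.** Pass to a subsequence with $u_n\rightharpoonup u$. By Lemma 6, $I_\tau'(u)=0$. Since $f(s)s=o(s^2)$ at zero and $f(s)s=o(s^6)$ at infinity, Strauss's radial compactness lemma [5, Part I, Appendix] gives $\int f(u_n)u_n\to\int f(u)u$. Therefore
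$$\int\big(\tau|\nabla u_n|^2+(m^2-\omega^2)u_n^2\big)+\int\big(\omega^2-b(u_n,v_{u_n})\big)u_n^2$$
converges to the same expression at $u$. The first integral is weakly lower semicontinuous. So is the second, by (1), Lemma 6 and Fatou's lemma. Hence each converges separately, and $u_n\to u$ in $H^1$.

Thus $c_k(\tau)$ is a critical value for almost every $\tau$. For $k=1$, we may take the critical point to be nonnegative.

**Step 5: the limit.** If $\omega<m$, choose such values $\tau_n\downarrow1$ and apply Proposition 8. If $\omega=m$ in Case B, first choose $\omega_n\uparrow m$. Then choose $\tau_n\to1$ so that Step 4 applies to $(\omega_n,\tau_n)$, and again apply Proposition 8. Finally, $u_1>0$ by the strong maximum principle. ∎

**Proof of Theorem 2(a).** In Case A, system (3) with $\tau=1$ is equivalent to (KGM). Apply Propositions 9 and 8. ∎

## 5. Screening and the case $\omega=m$

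We now work in Case B with $\omega=m$ and $\tau=1$.

**Lemma 10.** *There is a constant $C_0$ such that every radial solution of (3) with*
$$e^2R^2\ge C_0(1+R)$$
*satisfies (4), and hence solves (KGM).*

*Proof.* Since $\lambda\ge m/2\ge v/2$, we have
$$(rv)''=e^2ru^2\min\{v,\lambda(u)\}\ge\tfrac12e^2ru^2v.\tag{12}$$
Thus $rv$ is convex, vanishes at $0$, and lies between $0$ and $mr$. Consequently
$$0\le(rv)'\le m,\qquad v\text{ and }r(m-v)\text{ are nondecreasing}.\tag{13}$$

Let $\rho=R+1/\beta$. Integrate (12) over $[\rho,\rho+1]$ and use the lower bound in (8):
$$m\ge\tfrac12e^2\rho\,v(\rho)\,u(\rho+1)^2\ge c\,\frac{e^2R^2}{1+R}\,v(\rho).$$
If $C_0$ is large enough, this gives $v(\rho)\le m/2$.

For $r\le\rho$ we then have $v\le m/2\le\lambda(u)$. For $r\ge\rho$, the inequalities $\rho\ge R$ and $\beta\ge1/\rho$ give $1+\beta(r-R)\ge r/\rho$. By (8) and (13),
$$\mu(u(r))\le\frac m2|u(r)|^\kappa\le\frac m2\,\frac\rho r\le\frac\rho r\big(m-v(\rho)\big)\le m-v(r).$$
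This is (4). ∎

**Proof of Theorem 3(b).** Take the positive solution $u_1$ of Proposition 9. For $e\ge1$, (7) and (10) give $c\le A\le C$. The second inequality in (7), with $\varepsilon$ small, then gives $R\ge c$. So Lemma 10 applies for large $e$. ∎

**Proof of Theorem 3(a).** Fix $e$. By Lemma 10, it suffices to show that the radii of the solutions $u_k$ tend to infinity. By (6), their Dirichlet integrals satisfy $A\ge3\underline c_k\to\infty$. It is therefore enough to prove that $R\le L$ implies $A\le C(L)$.

By (6) and $G\ge0$,
$$\int F(u)\le\frac A6+\frac{m^2}2\int u^2.$$
Testing (3) with $u$ and using (f5), we obtain
$$A\le\int f(u)u\le\frac q6A+C\int u^2.$$
Also $\int_{|x|<\varepsilon}u^2\le C\varepsilon^2A$, by the Hölder and Sobolev inequalities. Since $q<6$, for a fixed small $\varepsilon$ we get
$$A\le C\int_{|x|>\varepsilon}u^2.$$
By (8), the contribution of $|x|\ge L+1$ is at most $C(L)$.

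At $r=L+1$ we have $|u|\le\delta$, and also $|u'|\le\delta$ by the convexity in Lemma 7. Choose $C_1$ so large that
$$\mathcal E:=\tfrac12u'^2+F(u)+C_1u^2\ge\tfrac12(u'^2+u^2).$$
The equation gives
$$\mathcal E'=-\frac2ru'^2+\big(m^2-b(u,v)+2C_1\big)uu'.$$
Hence $|\mathcal E'|\le C_\varepsilon\mathcal E$ for $r\ge\varepsilon$. Gronwall's inequality bounds $|u|$ on $[\varepsilon,L+1]$ by $C(L)$. Therefore $A\le C(L)$. ∎

## 6. Nonexistence

Let $(u,\phi)$ be any solution of (KGM), not necessarily radial, with $f$ satisfying (f1). Constants may now depend on all fixed data.

By convexity, $\phi$ minimizes $\int\big(|\nabla\psi|^2+(\omega-e\psi)^2u^2\big)$ over $D^{1,2}$. As before, this implies $0\le v\le\omega$. Since $|\Delta u|\le C|u|$, local elliptic estimates give
$$|u(x)|\le C\|u\|_{L^2(\{|y-x|<1\})}.\tag{14}$$
In particular $u\to0$ at infinity. The density $\sigma=vu^2$ is nonnegative and belongs to $L^1\cap L^\infty$. Thus $\phi=\frac e{4\pi}|x|^{-1}*\sigma$ is positive, is $C^1$, and tends to zero at infinity. We also use the standard Pohozaev identity (see [8])
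$$A-B+6\int W(u)-3\int v^2u^2=0.\tag{15}$$

### Proof of Theorem 2(b)

Suppose $W\ge0$. By (f1) and $\omega<m$, there is $\delta>0$ such that $2W(s)\ge\omega^2s^2$ for $|s|\le\delta$. Compare $\phi$ with $\psi=\frac\omega e\min\{1,|u|/\delta\}$. By (15),
$$A+6\int W(u)\le3\Big(B+\int v^2u^2\Big)\le\frac{3\omega^2}{e^2\delta^2}A+6\int W(u).$$
Hence $e^2\le3\omega^2/\delta^2$. ∎

### Proof of Theorem 4

A priori, the potential $\omega^2-v^2-f(u)/u$ is not known to decay fast enough for the linear theory of embedded eigenvalues to apply. We first gain decay from the repulsive sign of the Coulomb force.

Let $X$ be a smooth compactly supported vector field. Multiply the first equation by $X\cdot\nabla u+\frac12(\operatorname{div}X)u$ and integrate. The potential term becomes $\int\sigma\,X\cdot\nabla v$, which we symmetrize using the formula for $\phi$. This gives
$$\begin{aligned}\int DX(\nabla u,\nabla u)&+\frac{e^2}{8\pi}\iint\sigma(x)\sigma(y)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}\\&=\frac14\int(\Delta\operatorname{div}X)u^2+\int(\operatorname{div}X)\big(\tfrac12f(u)u-F(u)\big).\end{aligned}\tag{16}$$
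The identity extends to smooth $X$ whose derivatives of orders $1$, $2$ and $3$ are bounded. To see this, apply it to $\chi(x/L)X$, with $\chi$ a standard cutoff, and let $L\to\infty$. Dominated convergence applies because $\iint\sigma(x)\sigma(y)|x-y|^{-1}<\infty$.

Fix $n\ge1$. With $\langle x\rangle=(1+|x|^2)^{1/2}$ and $0<\varepsilon\le1$, take
$$w=\Big(\frac{\langle x\rangle}{1+\varepsilon\langle x\rangle}\Big)^n,\qquad X=w\,x.$$
The weight $w$ is bounded and radially increasing. It satisfies $|D^jw|\le C_n\langle x\rangle^{-j}w$ for $j\le3$, uniformly in $\varepsilon$. Also $DX\ge w\,\mathrm{Id}$, so the double integral in (16) is nonnegative. Hence
$$\int w|\nabla u|^2\le\int\theta\,wu^2,$$
where $\theta$ is a bounded function that tends to zero at infinity and does not depend on $\varepsilon$.

Testing the equation with $wu$ gives, after enlarging $\theta$,
$$\int w|\nabla u|^2=\int\Big(v^2-m^2+\frac{f(u)}u+\frac{\Delta w}{2w}\Big)wu^2\ge\int(\omega^2-m^2-\theta)\,wu^2.$$
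Since $\omega>m$, the two inequalities imply $\int wu^2\le C\int_{|x|<L}wu^2$, with $C$ and $L$ independent of $\varepsilon$. Letting $\varepsilon\to0$ gives $\int\langle x\rangle^nu^2<\infty$ for every $n$.

By (14), $u$ decays faster than any power. Consequently $\nabla v=O(|x|^{-2})$, and by (f4) also $f(u)/u=O(|x|^{-2})$. Now
$$(-\Delta+V_1+V_2)u=(\omega^2-m^2)u,\qquad V_1=-f(u)/u,\quad V_2=\omega^2-v^2.$$
Both potentials are bounded, $V_2\in C^1$, and $|x|V_1$, $V_2$ and $x\cdot\nabla V_2$ all tend to zero at infinity. By the Kato–Agmon–Simon theorem [16, Theorem XIII.58], such an operator has no positive eigenvalue. This contradicts $u\not\equiv0$. ∎

### Proof of Theorem 1

Existence follows from Theorems 2(a) and 3(a), and Theorem 4 excludes $\omega>m$. The remaining case, $p\ge6$ and $\omega\le m$, is due to [8]. We recall the argument because we need its inequality below.

Let $\omega\le m$ and $N=\int(m^2-v^2)u^2>0$. Testing the equations with $u$ and $\phi$ gives
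$$A+N=\int|u|^p,\qquad B=\int v(\omega-v)u^2\le\frac N2.$$
Identity (15) reads $A-B+3N=\frac6p(A+N)$. Therefore
$$(6-p)A\ge\Big(\frac{5p}2-6\Big)N.\tag{17}$$
This is impossible for $p\ge6$. ∎

### Proof of Theorem 5

By the strong maximum principle, it suffices to exclude a positive radial solution. In this proof, constants depend only on $p$ and $m$ unless indicated.

Let $V_0=m^2-v(0)^2\in(0,m^2]$, and define
$$U(x)=\frac{u(x/\sqrt{V_0})}{V_0^{1/(p-2)}},\qquad V(x)=\frac{m^2-v(x/\sqrt{V_0})^2}{V_0},\qquad\Theta(x)=\frac{me\,\phi(x/\sqrt{V_0})}{V_0}.$$
Then
$$\Delta U=VU-U^{p-1},\qquad\Theta\le V\le2\Theta,\qquad V(0)=1,\qquad0\le-\Delta\Theta\le\varepsilon U^2.\tag{18}$$
Here $\varepsilon=m^2e^2V_0^{(6-2p)/(p-2)}$, and $\varepsilon\le Ce^2$ because $p\le3$. The convexity argument for (13) also applies to (KGM). It shows that $V$ is nonincreasing and $rV$ is nondecreasing.

**Step 1: $U+|U'|\le C(L)$ on $[0,L]$.** Suppose that $U(0)\to\infty$ along a sequence of solutions. Since $0\le V\le1$, the functions $U(0)^{-1}U(U(0)^{-(p-2)/2}x)$ converge locally to the radial solution of
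$$\Delta y+|y|^{p-2}y=0,\qquad y(0)=1.$$
This Lane–Emden solution changes sign because $p<6$, a contradiction. So $U(0)\le C$. From $\Delta U\le U$ we get $U(r)\le U(0)\sinh r/r$. Integrating the equation then bounds $U'$.

**Step 2: a pointwise bound.** Put
$$\mathcal H=U'^2-VU^2+\tfrac2pU^p.$$
We claim that for each $\eta>0$ there is $\Lambda=\Lambda(\eta,p)$ such that
$$r^2V(r)\ge\Lambda\quad\Longrightarrow\quad\mathcal H(r)\le\eta\,V(r)U(r)^2.\tag{19}$$
Otherwise there are solutions $(U_n,V_n)$ and radii $r_n$ with $r_n^2V_n(r_n)\to\infty$ and
$$M_n^2:=\frac{U_n'(r_n)^2}{U_n(r_n)^2}+\frac2pU_n(r_n)^{p-2}>(1+\eta)V_n(r_n).$$
In particular $r_nM_n\to\infty$. Set
$$y_n(t)=\frac{U_n(r_n+t/M_n)}{U_n(r_n)},\qquad g_n=\frac{U_n(r_n)^{p-2}}{M_n^2}.$$
Then $y_n(0)=1$, $y_n'(0)^2+\frac2pg_n=1$, and
$$y_n''+\frac2{r_nM_n+t}\,y_n'=\frac{V_n(r_n+t/M_n)}{M_n^2}\,y_n-g_ny_n^{p-1}.$$
By the monotonicity of $V_n$ and $rV_n$, the ratio $V_n(r_n+t/M_n)/V_n(r_n)$ tends to $1$ locally uniformly in $t$. By continuous dependence, a subsequence of $y_n$ converges locally to a solution $y\ge0$ on $\mathbb R$ of
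$$y''=\alpha y-g|y|^{p-2}y,\qquad y'^2-\alpha y^2+\tfrac2pg|y|^p=1-\alpha>0,$$
where $g\ge0$ and $0\le\alpha\le(1+\eta)^{-1}$.

If $g=0$, then $|y'|\ge\sqrt{1-\alpha}$ everywhere. If $g>0$, then $y$ follows a periodic orbit around the origin of the phase plane. In both cases $y$ changes sign. This contradiction proves (19).

**Step 3: conclusion.** Now let $A=\int|\nabla U|^2$ and $N=\int VU^2$. The identity $\int U^p=A+N$ and inequality (17) are preserved by the rescaling. They give
$$\int\mathcal H=\frac{p+2}pA-\frac{p-2}pN\ge\frac{7p-18}{2(6-p)}N=:2\eta N,$$
and $\eta>0$ because $p>18/7$. Take $\Lambda$ from (19) for this $\eta$, and put $L=2\sqrt\Lambda$.

By (18) and Step 1, for small $e$ we have
$$\Theta\ge\Theta(0)-C\varepsilon\ge\tfrac14\qquad\text{on }[0,L].$$
Hence $r^2V(r)\ge L^2V(L)\ge\Lambda$ for $r\ge L$. By (19) and Step 1, $2\eta N\le C+\eta N$, so $N\le C$. Testing the last inequality of (18) with $\Theta$ gives
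$$\int|\nabla\Theta|^2\le\varepsilon\int\Theta U^2\le\varepsilon N\le Ce^2.$$
Since $\Theta\ge\frac14$ on a fixed ball, Sobolev's inequality bounds the left side from below by a positive constant. This is a contradiction for small $e$. ∎

**Remarks.** The exponent $18/7$ is also the threshold in Ruiz's radial Coulomb–Sobolev embedding [18]. We do not decide whether positive solutions exist at $\omega=m$ for small $e$ when $p\le18/7$. Nor do we claim that the least action among radial solutions is least among all solutions.
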